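\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\hh}{\mathfrak{h}}

\title[Non-oriented maps via integration by parts]{Enumeration of non-oriented maps via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonzom, Chapuy and Dołęga obtained two recurrences, one shifted and one unshifted, for the number of rooted maps of given size and genus on all surfaces. Their proof relies on the BKP hierarchy, on Virasoro constraints and, for the second recurrence, on computer algebra.

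This note derives both recurrences, with control on vertices and faces, from an integration by parts and the three-term recurrence of orthogonal polynomials. All computations are done by hand. The unshifted recurrence comes out cubic and short enough to be printed, and its one-face part is Ledoux's recursion.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give an elementary proof of the recurrences of Bonzom, Chapuy and Dołęga~\cite{BCD} for maps of arbitrary genus. A \emph{map} is a connected multigraph drawn on a closed surface, orientable or not, so that every face is a disc. It is \emph{rooted} by choosing an oriented corner, and rooted maps are counted up to homeomorphism. A map with $n$ edges, $p$ vertices and $q$ faces has \emph{genus} $g\in\frac12\mathbb N$, where $p+q=n+2-2g$.

Let $H_n^{p,q}$ be the number of such rooted maps, and set
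\[
H_n^g=\sum_{p+q=n+2-2g}H_n^{p,q}u^pz^q,\qquad H_n=\sum_g H_n^g,\qquad \hh_n^g=H_n^g(1,1),
\]
with $H_0=H_0^0=uz$. Quantities with a negative index are zero, genera range over $\frac12\mathbb N$, and $(x)_k=x(x-1)\cdots(x-k+1)$.

In the orientable case, short recurrences valid in all genera were deduced from the KP equation by Goulden and Jackson~\cite{GJ} for triangulations, and by Carrell and Chapuy~\cite{CC} for general maps; see~\cite{Bon} for a recent development. Carrell~\cite{Car} treated non-oriented triangulations with the BKP equation. The result for general non-oriented maps is the following. It is called \emph{shifted} because its binomial coefficients come from the substitutions $(u,z)\mapsto(u\pm2,z\pm2)$.

\begin{theorem}[Counting maps by vertices, faces, and genus {\cite[Theorems 1.1 and 5.2]{BCD}}]\label{thm:shifted}
Let
\begin{align*}
R_n^g&=\tfrac{(2n-1)_3}{2}H_{n-2}^{g-1}+\tfrac{2n-1}{2}\big((u+z)H_{n-1}^g+H_{n-1}^{g-1/2}\big)\\
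&\qquad+\tfrac32\sum_{\substack{n_1+n_2=n\\ g_1+g_2=g}}(2n_1-1)(2n_2-1)H_{n_1-1}^{g_1}H_{n_2-1}^{g_2},\\
\Phi_n^g&=\sum_{g_0:\ g-g_0\in\mathbb N}4^{1+g-g_0}\sum_{p+q=n+2-2g_0}H_n^{p,q}\sum_{i+j=n-2g}\binom pi\binom qj u^iz^j .
\end{align*}
Then for $n>2$,
\begin{equation}\label{eq:shifted}
H_n^g=\tfrac{2}{(n+1)(n-2)}\Bigg(2nR_n^g-\sum_{\substack{n_1+n_2=n,\ n_2\geq1\\ g_1+g_2=g}}\Phi_{n_1}^{g_1}\Big(R_{n_2}^{g_2}-\delta_{(n_2,g_2)\neq(n,g)}\tfrac{n_2+1}{4}H_{n_2}^{g_2}\Big)\Bigg).
\end{equation}
The initial values are $H_1=uz(u+z+1)$ and $H_2=uz(2u^2+5uz+2z^2+5u+5z+5)$.
\end{theorem}

At $u=z=1$ the innermost sum in $\Phi_n^g$ equals $\binom{n+2-2g_0}{n-2g}$, so \eqref{eq:shifted} becomes a closed recurrence for the numbers $\hh_n^g$. This is Theorem 1.1 of~\cite{BCD}.

Bonzom, Chapuy and Dołęga also prove that there is an \emph{unshifted} recurrence, whose coefficients are rational functions~\cite[Theorem 1.2]{BCD}. It comes from an ODE of degree five for the generating function~\cite[Theorem 3.7]{BCD}, whose expanded form is left to a Maple worksheet. We obtain this result in an explicit form, from an ODE of the same order and of degree three, namely \eqref{eq:ODEt} below.

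\begin{theorem}[Counting maps -- unshifted recurrence]\label{thm:unshifted}
Let $c=2u+2z-1$. For $n\geq2$,
\begin{equation}\label{eq:unshifted}
\begin{aligned}
(n+1)H_n={}&(4n-1)cH_{n-1}+(2n-3)(10n^2-9n+2-2c^2-6uz)H_{n-2}\\
&-5c\,(2n-3)_3H_{n-3}-2(2n-3)_5H_{n-4}\\
&+\sum_{i+j=n-2}(30ij+18n-27)H_iH_j\\
&-15c\sum_{i+j=n-3}(2i+1)(2j+1)H_iH_j\\
&-30\sum_{i+j=n-4}(2i+1)(2j+3)_3H_iH_j\\
&-30\sum_{i+j+k=n-4}(2i+1)(2j+1)(2k+1)H_iH_jH_k .
\end{aligned}
\end{equation}
In particular, there are explicit rational functions $P_{d,e,k}$ such that, for $n\geq5$,
\begin{equation}\label{eq:form}
\hh_n^g=\sum_{d=1}^{4}\ \sum_{\substack{e\in\frac12\mathbb N\\ e\leq2}}\ \sum_{k=1}^{3}\ \sum_{\substack{n_1,\dots,n_k\geq1\\ n_1+\dots+n_k=n-d\\ g_1+\dots+g_k=g-e}}P_{d,e,k}(n_1,\dots,n_k)\,\hh_{n_1}^{g_1}\cdots\hh_{n_k}^{g_k}.
\end{equation}
\end{theorem}

Every $H_n$ is divisible by $z$, so only the first two lines of \eqref{eq:unshifted} contribute to the coefficient of $z^1$. This gives Ledoux's formula~\cite{Led}, which is also~\cite[Theorem 1.3]{BCD}.

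\begin{corollary}[One-face maps]
The polynomials $\mathfrak u_n=[z^1]H_n$ satisfy, for $n\geq2$,
\begin{multline*}
(n+1)\mathfrak u_n=(4n-1)(2u-1)\mathfrak u_{n-1}+(2n-3)(10n^2-9n-8u^2+8u)\mathfrak u_{n-2}\\
-5(2u-1)(2n-3)_3\mathfrak u_{n-3}-2(2n-3)_5\mathfrak u_{n-4}.
\end{multline*}
\end{corollary}

Let us compare the proofs. In~\cite{BCD} one marks every face degree with its own variable, invokes Van de Leur's theorem~\cite{VdL} that the resulting series solves the BKP hierarchy, and then removes the extra variables with Virasoro constraints. Theorem~\ref{thm:shifted} needs only the first BKP equation. The shortest earlier route to it that we know therefore uses Kakei's direct proof of that equation~\cite{Kak} (see also~\cite{Car}), through de Bruijn's formula and a quadratic identity between Pfaffians, followed by the same elimination. For the unshifted recurrence we know no proof other than that of~\cite{BCD}. It takes three BKP equations, eliminates mixed derivatives of weight up to six, and checks the leading terms of the result by computer.

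The proof given here uses no hierarchy, no Pfaffian, no face-degree variables and no computer. We consider an integral over $N$ eigenvalues with a single deformation parameter. An integration by parts (Lemma~\ref{lem:key}) shows that its mean characteristic polynomial is a combination of two consecutive orthogonal polynomials. This gives four first-order ODEs, from which both theorems follow. The outside facts we use are textbook ones: Wick's formula, the encoding of maps by involutions, and the eigenvalue density of a real Wishart matrix. We treat general maps only, and not the bipartite maps and triangulations also studied in~\cite{BCD}.

Several of the ideas have a history. Orthogonal polynomials were applied to orientable maps by Bessis, Itzykson and Zuber~\cite{BIZ}, and to non-oriented ones by Brézin and Neuberger~\cite{BN}. The operator $A$ of Section~\ref{sec:OP} is, up to sign, the one that relates skew-orthogonal to orthogonal polynomials in the work of Adler, Forrester, Nagao and van Moerbeke~\cite{AFNvM,AvM}. For even $N$ the mean characteristic polynomial is skew-orthogonal~\cite{Eyn}, so Lemma~\ref{lem:key} is an instance of that relation, which we prove directly. Benassi and Dell'Atti~\cite{BD} recently gave a similar two-term expansion for a quartic Freud weight. What we add is that this lemma suffices to count maps, together with formula~\eqref{eq:unshifted}.

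\subsection*{Structure of the paper}
Section~\ref{sec:OP} collects four standard identities on orthogonal polynomials. In Section~\ref{sec:maps} we introduce the integral, prove the main lemma, and deduce the two theorems. Appendix~\ref{app} lists the initial values for \eqref{eq:form}.

Throughout, a prime denotes the derivative with respect to the parameter $s$.

\section{A few words on orthogonal polynomials}\label{sec:OP}

Fix $\alpha$ with $2\alpha+1\in\mathbb N=\{0,1,\dots\}$. For $s>0$ and polynomials $f_1,f_2$, set
\[
w(x)=x^\alpha e^{-x^2/2-sx},\qquad (f_1,f_2)=\int_0^\infty f_1(x)f_2(x)\,x\,w(x)^2\,dx .
\]
Let $\pi_n=x^n-\mu_nx^{n-1}+\cdots$ be the monic orthogonal polynomials, and $h_n=(\pi_n,\pi_n)$. With $a_0=\mu_0=0$, their three-term recurrence is
\[
x\pi_n=\pi_{n+1}+b_n\pi_n+a_n\pi_{n-1},\qquad a_n=h_n/h_{n-1},\quad b_n=\mu_{n+1}-\mu_n .
\]
Define an operator $A$ on polynomials by
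\[
Af=(x^2+sx-\alpha-1)f-x\,\partial_xf,\qquad\text{so that}\qquad w\,Af=-\partial_x(xwf).
\]
The function $xwf$ vanishes at $0$ and at $\infty$. The next identities are well known; see for instance~\cite{FVAZ} for equivalent forms.

\begin{lemma}
We have
\begin{gather}
h_n'=-2b_nh_n,\qquad \mu_n'=-2a_n,\label{eq:toda}\\
a_n+a_{n+1}+b_n^2+sb_n=n+\alpha+1,\label{eq:string1}\\
\mu_n=2a_n(b_n+b_{n-1}+s).\label{eq:string2}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $(\pi_n,\pi_n)=h_n$ and $(\pi_n,\pi_{n-1})=0$ in $s$ gives \eqref{eq:toda}. Next,
\[
(Af_1,f_2)+(f_1,Af_2)=-\int_0^\infty\partial_x(xwf_1\cdot xwf_2)\,dx=0 .
\]
Up to terms of degree at most $n-2$, we have $A\pi_n=(x^2+sx-n-\alpha-1)\pi_n-\mu_n\pi_{n-1}$. Hence $(A\pi_n,\pi_n)=0$ is \eqref{eq:string1}. Likewise $(A\pi_n,\pi_{n-1})+(\pi_n,A\pi_{n-1})=0$ reads $2(b_n+b_{n-1}+s)h_n=\mu_nh_{n-1}$, which is \eqref{eq:string2}.
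\end{proof}

\section{The case of maps}\label{sec:maps}

\subsection{The generating function as an integral}

For $N\geq1$ let
\begin{gather*}
W(x_1,\dots,x_N)=\prod_{i<j}(x_j-x_i)\prod_iw(x_i)=\det\big(x_j^{i-1}w(x_j)\big)_{1\leq i,j\leq N},\\
\tau_N(s)=\int_{0<x_1<\dots<x_N}W(x_1,\dots,x_N)\,dx_1\cdots dx_N .
\end{gather*}
Write $\langle\cdot\rangle$ for the mean under the probability density $W/\tau_N$. The mean and the variance of $x_1+\dots+x_N$ are
\[
m=m_N=-\tau_N'/\tau_N,\qquad V=-m'.
\]
We set $u=N$ and $z=N+2\alpha+1$. Thus $N\mapsto N\pm2$ corresponds to $(u,z)\mapsto(u\pm2,z\pm2)$. We also set
\[
t=-\frac1{2s^2},\qquad \lambda=s^2+4(N+\alpha)+1=c-\frac1{2t}.
\]
The link with maps is the classical genus expansion.

\begin{proposition}\label{prop:wick}
Up to a positive factor independent of $s$, we have $\tau_N=s^{-uz/2}Z(t)$, where $Z$ is positive and $C^\infty$ on $(-\infty,0]$. The Taylor series of $\log Z$ at $0$ is $\sum_{n\geq1}\frac{H_n}{4n}t^n$.
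\end{proposition}

\begin{proof}
Let $X$ be a $u\times z$ matrix of independent standard real Gaussians, and let $Z(t)=\mathbb E\exp\big(\frac t4\Tr((XX^T)^2)\big)$. This function is smooth for $t\leq0$, because the trace is nonnegative and has finite moments. For $z\geq u$, the eigenvalues $\xi_1<\dots<\xi_u$ of $XX^T$ have a density proportional to $\prod_{i<j}(\xi_j-\xi_i)\prod_i\xi_i^{(z-u-1)/2}e^{-\xi_i/2}$ \cite[Section 3.2]{Mui}. The substitution $\xi_i=2sx_i$ gives the formula for $\tau_N$.

View a term of $\Tr((XX^T)^2)=\sum X_{ik}X_{jk}X_{jl}X_{il}$ as an edge with ends labelled $i,j$ and sides labelled $k,l$. The four factors are its four \emph{flags}, that is, pairs (end, side). By Wick's formula, the $n$-th moment of the trace is a sum over the pairings of the $4n$ flags of $n$ edges, in which paired flags carry the same two labels. Gluing paired flags into corners is the usual encoding of possibly disconnected maps by three involutions~\cite[Chapter X]{Tut}. There is one free label in $\{1,\dots,u\}$ per vertex, and one in $\{1,\dots,z\}$ per face.

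Root each connected gluing at the first flag of the first edge. A rooted map has no nontrivial automorphism, so it arises from $4^{n-1}(n-1)!$ pairings. By the exponential formula, the coefficient of $t^n$ in $\log Z$ is $4^{n-1}(n-1)!\,H_n/(4^nn!)$.
\end{proof}

Introduce the formal series
\[
H=\sum_{n\geq0}H_nt^n,\qquad T_k=\sum_{n\geq0}(2n+2k-1)_{2k-1}H_nt^{n+k}\quad(k=1,2,3).
\]
Since $s\partial_s=-2t\partial_t$, Proposition~\ref{prop:wick} shows that the following are smooth functions of $t\leq0$, with the indicated Taylor series at $0$:
\begin{equation}\label{eq:dict}
\begin{gathered}
sm\sim\tfrac12H,\qquad m^2\sim-\tfrac t2H^2,\qquad V\sim-T_1,\\
sV'\sim2t\partial_tT_1,\qquad V''\sim2T_2,\qquad V''''\sim-4T_3 .
\end{gathered}
\end{equation}
A polynomial differential identity between such functions passes to their Taylor series. The coefficients of these series are polynomials in $u$ and $z$. So an identity proved for all integers $z\geq u\geq4$ holds for indeterminates $u,z$.

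\subsection{An integration by parts}

Let $N\geq2$ and $Q(x)=\big\langle\prod_{i=1}^N(x-x_i)\big\rangle$.

\begin{lemma}\label{lem:key}
For every polynomial $f$ of degree at most $N-1$,
\[
2\tau_N\,(Q,f)=\tau_{N+2}\,[x^{N-1}]f .
\]
Consequently, with $B=\mu_N-m$,
\begin{equation}\label{eq:key}
Q=\pi_N+B\pi_{N-1},\qquad \tau_{N+2}=2Bh_{N-1}\tau_N .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=xwf$. In the determinant $W(x_1,\dots,x_{N+2})$, replace the last row by the values of $w\,Af=-\partial_x\varphi$. As $\deg Af\leq N+1$, this multiplies the determinant by $[x^{N+1}]Af=[x^{N-1}]f$. Expand along the last row and integrate. In the $j$-th term, call $y_1<\dots<y_{N+1}$ the variables other than $x_j$, and integrate first over $x_j\in(y_{j-1},y_j)$, where $y_0=0$ and $y_{N+2}=\infty$. We get
\begin{align*}
\tau_{N+2}\,[x^{N-1}]f&=\int W(y)\sum_{j=1}^{N+2}(-1)^{N+j}\big(\varphi(y_{j-1})-\varphi(y_j)\big)\,dy\\
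&=2\sum_{j=1}^{N+1}\int(-1)^{N+1-j}\,W(y)\,\varphi(y_j)\,dy .
\end{align*}
Now $(-1)^{N+1-j}W(y)=W\big((y_i)_{i\neq j}\big)\,w(y_j)\prod_{i\neq j}(y_j-y_i)$. For fixed values of the other $N$ variables, the sum over $j$ lets $x=y_j$ run through all of $(0,\infty)$. The total is therefore $2\tau_N\int_0^\infty Q\,w\,\varphi\,dx=2\tau_N(Q,f)$.

In particular $Q=x^N-mx^{N-1}+\cdots$ is orthogonal to all polynomials of degree at most $N-2$. This gives the first formula in \eqref{eq:key}, and $f=\pi_{N-1}$ gives the second.
\end{proof}

Along with $B$, we use the three quantities
\[
a=a_{N-1},\qquad r=2(m-\mu_{N-1})+s,\qquad C=C_N=m-\mu_{N-2}+s .
\]

\begin{proposition}\label{prop:system}
We have
\begin{gather}
r^2+4a+4V=\lambda-1,\label{eq:r}\\
\begin{aligned}
r'&=1+4a-2V,&\qquad B'&=2B(B+r)-V,\\
a'&=2a(C-B-r),& C'&=2C(r-C)+V-1.
\end{aligned}\label{eq:system}
\end{gather}
Moreover, for $N\geq4$,
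\begin{equation}\label{eq:E}
E:=aBC=\frac{\tau_{N+2}\,\tau_{N-2}}{\tau_N^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=m-\mu_{N-1}$. By \eqref{eq:key}, $Q=(x-Y)\pi_{N-1}-a\pi_{N-2}$. Hence $Q$ is the characteristic polynomial of the tridiagonal matrix $J$ with diagonal $b_0,\dots,b_{N-2},Y$, subdiagonal $a_1,\dots,a_{N-1}$ and superdiagonal $1,\dots,1$. From the coefficients of $Q$ we read $\Tr J=m$ and
\[
\Tr J^2=m^2-2\Big\langle\sum_{i<j}x_ix_j\Big\rangle=\Big\langle\sum_ix_i^2\Big\rangle-V .
\]
Substituting $x_i\mapsto\theta x_i$ in $\tau_N$ and differentiating at $\theta=1$ gives $\langle\sum_i(x_i^2+sx_i)\rangle=\sum_{n=0}^{N-1}(n+\alpha+1)$. Therefore
\[
\Tr(J^2+sJ)=\sum_{n=0}^{N-1}(n+\alpha+1)-V .
\]
By \eqref{eq:string1}, the diagonal entries of $J^2+sJ$ are $n+\alpha+1$ for $0\leq n\leq N-2$, followed by $a+Y^2+sY$. So $a+Y^2+sY=N+\alpha-V$, which is \eqref{eq:r} because $r=2Y+s$.

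Note that $2b_{N-1}+s=r+2B$ and $2b_{N-2}+s=2C-r$. Comparing \eqref{eq:r} with \eqref{eq:string1} at $n=N-1$ and at $n=N-2$, we find
\[
a_N=V-B(B+r),\qquad a_{N-2}=V-1+C(r-C).
\]
By \eqref{eq:toda} and $m'=-V$, we have $r'=1+4a-2V$, $a'=2a(b_{N-2}-b_{N-1})$, $B'=V-2a_N$ and $C'=2a_{N-2}-V+1$. This is \eqref{eq:system}.

Finally, the logarithmic derivative of $\tau_{N+2}=2Bh_{N-1}\tau_N$ gives $m_{N+2}-m=2b_{N-1}-B'/B$. Hence $C_{N+2}=B+r-B'/B$, and $BC_{N+2}=V-B(B+r)=a_N$. It follows that $C_{N+2}\tau_{N+2}=2h_N\tau_N$. With $N-2$ in place of $N$, this says $\tau_{N-2}/\tau_N=C/(2h_{N-2})$. Multiplying by $\tau_{N+2}/\tau_N=2Bh_{N-1}$ gives \eqref{eq:E}.
\end{proof}

\begin{remark}
Eliminating $V$ gives the Riccati equation $2r'-r^2-12a=3-\lambda$. It has the shape of the equation for the asymptotic constants of non-orientable maps, conjectured by Garoufalidis and Mariño~\cite{GM} and proved by Carrell~\cite{Car}. That equation and the blow-up relations of~\cite{BS} suggested the present approach. Neither is used in the proofs.
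\end{remark}

\subsection{The shifted recurrence}

From now on $N\geq4$. We first express $E$ in terms of $m$ alone. Put
\[
G=4E-V^2+V,\qquad U=\lambda-6V,\qquad \ell=m+sV .
\]

\begin{proposition}\label{prop:G}
We have
\begin{equation}\label{eq:G}
3G=V''+3V^2-\lambda V-sm+uz .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:string2} at $n=N-1$ reads $4a(B+C)=2m+s-r$. Differentiating \eqref{eq:r} with the help of \eqref{eq:system} gives $4a(B-C)=2V'-2rV+r-s$. Hence
\begin{equation}\label{eq:aBaC}
4aB=m+V'-rV,\qquad 4aC=m+s-V'+r(V-1).
\end{equation}
On the other hand, \eqref{eq:system} gives
\[
(aB)'=2E-aV,\qquad E'=2rE+(V-1)\,aB-V\,aC .
\]
Inserting \eqref{eq:aBaC} and $r'=1+4a-2V$, these two equations become
\[
8E=V''-rV'+2(V^2-V),\qquad 4E'=8rE-2r(V^2-V)+(2V-1)V'-\ell .
\]
They are the first two identities below. The third is the sum of \eqref{eq:r} and the equation for $r'$.
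\begin{equation}\label{eq:three}
2G=V''-rV',\qquad G'=2rG-\ell,\qquad r'+r^2=U .
\end{equation}
Adding the derivative of the first identity to the second makes $r$ disappear:
\begin{equation}\label{eq:dG}
3G'=(V'''-r'V'-rV'')+r(V''-rV')-\ell=V'''-UV'-\ell .
\end{equation}
The right-hand side is the derivative of $V''+3V^2-\lambda V-sm$. To find the constant of integration, let $s\to\infty$. By \eqref{eq:dict}, $V$ and $V''$ tend to $0$, while $sm$ and $\lambda V$ tend to $uz/2$. By \eqref{eq:E} and Proposition~\ref{prop:wick}, $E=O(s^{-4})$, so $G\to0$. The constant is thus $uz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
By \eqref{eq:G}, $12E=V''+6V^2-(\lambda+3)V-sm+uz$. By \eqref{eq:dict}, the Taylor series of $3E$ is therefore
\[
K=\tfrac12T_2+\tfrac32T_1^2+\tfrac{u+z+1}{2}T_1-\sum_{n\geq1}\tfrac{n+1}{4}H_nt^n=\sum_{n\geq1}\sum_gK_n^g\,t^n,
\]
where $K_n^g=R_n^g-\frac{n+1}4H_n^g$ is homogeneous of degree $n+2-2g$ in $u,z$. By \eqref{eq:E}, $E'=(2m_N-m_{N+2}-m_{N-2})E$, that is,
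\[
2t\partial_tK=\Big(\tfrac12H(u+2,z+2)+\tfrac12H(u-2,z-2)-H(u,z)\Big)K .
\]
By the binomial theorem the bracket is $\sum_{n,g}\Phi_n^gt^n$, with $\Phi_n^g$ homogeneous of degree $n-2g$. Hence
\[
2nK_n^g=\sum_{\substack{n_1+n_2=n,\ n_2\geq1\\ g_1+g_2=g}}\Phi_{n_1}^{g_1}K_{n_2}^{g_2}.
\]
Since $\Phi_0^0=4$, the polynomial $H_n^g$ occurs with coefficient $-\frac{n(n+1)}2$ on the left and $-(n+1)$ on the right. Solving for it gives \eqref{eq:shifted}. The initial values are found by inspection, and they also come out of the next subsection.
\end{proof}

\subsection{Removing the shifts}

To get an ODE at fixed $N$, we compute $G''$ in two ways.

\begin{proposition}\label{prop:ODE}
The functions $m$ and $V=-m'$ satisfy
\begin{multline}\label{eq:ODEs}
V''''+30VV''+60V^3-5\lambda(V''+6V^2)+6sV'+(4\lambda^2-6)V\\
+6m^2+4(\lambda-3V)(sm-uz)+6uz=0 .
\end{multline}
\end{proposition}

\begin{proof}
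We have $\ell'=sV'$ and $U'=2s-6V'$. Differentiating \eqref{eq:dG}, and then the second identity of \eqref{eq:three}, we get
\begin{equation}\label{eq:twoways}
V''''-UV''+6V'^2=3(G''+sV')=6UG+6(r^2G-r\ell).
\end{equation}
To evaluate the last term, write $4a\cdot4E=4aB\cdot4aC$ using \eqref{eq:r} and \eqref{eq:aBaC}:
\begin{multline*}
(\lambda-1-4V-r^2)(G+V^2-V)\\
=m(m+s)+sV'-V'^2+(2V-1)\,rV'-r\ell-r^2(V^2-V).
\end{multline*}
Since $rV'=V''-2G$, this says
\[
r^2G-r\ell=(\lambda-3)G+(\lambda-1-4V)(V^2-V)-(2V-1)V''-m(m+s)-sV'+V'^2 .
\]
So \eqref{eq:twoways} becomes
\begin{multline*}
V''''+(18V-\lambda-6)V''+6sV'+6m(m+s)\\
=2(2\lambda-3-6V)\cdot3G+6(\lambda-1-4V)(V^2-V).
\end{multline*}
Replacing $3G$ by \eqref{eq:G} gives \eqref{eq:ODEs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unshifted}]
By \eqref{eq:dict}, and with $\lambda=c-\frac1{2t}$, equation \eqref{eq:ODEs} becomes
\begin{multline}\label{eq:ODEt}
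(2\lambda^2-3)T_1-(\lambda+3T_1)(H-2uz)+5\lambda(T_2+3T_1^2)\\
+2T_3+30T_1T_2+30T_1^3-6t\partial_tT_1+\tfrac32tH^2=3uz .
\end{multline}
This is a cubic ODE of order five for $H$. It has order six for the series $\Theta$ of~\cite{BCD}, which is given by $H(t^2)=uz+2t\partial_t\Theta$.

The coefficient of $t^0$ in \eqref{eq:ODEt} gives $2H_1=(c+3)uz$. For $n\geq2$, take the coefficient of $t^{n-1}$. It contains $(n+1)H_n$, and we move all other terms to the right. There, $(2n-3)H_{n-2}$ is multiplied by
\[
3-2c^2-6uz+5(2n-1)(n-1)+6(n-1)=10n^2-9n+2-2c^2-6uz .
\]
After symmetrizing in $i$ and $j$, the product $H_iH_j$ with $i+j=n-2$ is multiplied by
\[
\tfrac{15}2(2i+1)(2j+1)+3(n-1)-\tfrac32=30ij+18n-27 .
\]
The remaining terms are read off directly, and we obtain \eqref{eq:unshifted}.

To deduce \eqref{eq:form}, replace each factor $H_0$ in \eqref{eq:unshifted} by $uz$. For $n\geq5$, every term is then a monomial in $u,z$, say of degree $\nu$, times a product $H_{n_1}\cdots H_{n_k}$, times a polynomial in the $n_i$. Here $1\leq k\leq3$, all $n_i\geq1$, and $n_1+\dots+n_k=n-d$ with $1\leq d\leq4$. The part of degree $n+2-2g$ of such a term has $g_1+\dots+g_k=g-e$, where $2e=d+2-2k-\nu$. On each line of \eqref{eq:unshifted} we have $0\leq e\leq2$. Setting $u=z=1$ and dividing by $n+1=n_1+\dots+n_k+d+1$ gives \eqref{eq:form}.
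\end{proof}

\appendix

\section{A small table}\label{app}

Here are the numbers $\hh_n^g$ given by \eqref{eq:unshifted} for $n\leq4$.
\[
\begin{array}{c|ccccc}
n\backslash g&0&1/2&1&3/2&2\\ \hline
1&2&1&0&0&0\\
2&9&10&5&0&0\\
3&54&98&104&41&0\\
4&378&982&1647&1380&509
\end{array}
\]
They agree with the table in the arXiv version of~\cite{BCD}, except that $982$ is misprinted there as $983$.

\end{document}
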